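\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{On the existence of Chirikov's constant for typical
perturbations of the separatrix map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chirikov's constant, the high-frequency limit of the maximum Lyapunov
exponent in a chaotic layer, has been estimated by averaging the
exponents of the standard maps that approximate the separatrix map
locally. We prove that this averaging is asymptotically exact, on all
invariant sets at once, if the separatrix map is composed with a
typical smooth area-preserving perturbation. The perturbation is fixed
in time and can be as small as any prescribed negative power of the
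frequency. The mean exponent over a layer then has a finite positive
limit, independent of the forcing amplitude and given by an integral
of the entropy of the standard map. For the unperturbed map we prove
that the same integral is an upper bound.
\end{abstract}

\section{Introduction}

Chirikov~\cite{C79} found numerically that the maximum Lyapunov
exponent in the chaotic layer of a periodically forced nonlinear
resonance, measured per half-period of libration, depends little on
the forcing frequency. The model for this motion is the separatrix map
$S$ of the cylinder $\T\times\mathbb R$, $\T=\mathbb R/2\pi\mathbb Z$:
\begin{equation}\label{S}
y'=y+\sin x,\qquad x'=x+c-\lambda\ln|y'| .
\end{equation}
Here $\lambda$ is the ratio of the forcing frequency to that of small
oscillations, and the forcing amplitude enters only through $c$. Put
\[
P(y)=c-\lambda\ln|y|\pmod{2\pi},\qquad K(y)=\lambda/y .
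\]
For large $\lambda$ the map $S$ is locally close, in the variables
$(x,P)$, to the standard map $f_K$ of $\T^2$:
\[
P'=P-K\sin x,\qquad x'=x+P' .
\]
Let $\chi_K$ be the maximum Lyapunov exponent of $f_K$. Let $h(K)$ be
its mean over $\T^2$, which is the dynamical entropy by Pesin's
formula, and let $\mu(K)$ be the relative area of $\{\chi_K>0\}$. Both
are even in $K$. Define
\begin{equation}\label{I}
I(K_*)=K_*\int_{K_*}^\infty h(K)\frac{dK}{K^2},\qquad
\sigma(K_*)=K_*\int_{K_*}^\infty \mu(K)\frac{dK}{K^2}.
\end{equation}

Shevchenko~\cite{S04} identified the limit of the exponent as
$\lambda\to\infty$, Chirikov's constant, with $I(K_G)/\sigma(K_G)$,
where $K_G=0.9716\ldots$ is the critical parameter of $f_K$. From
numerical data for the main chaotic domain of $f_K$ he obtained the
value $0.80$. In~\cite{S25} he proposed that the entropy of the layer
is linear in $\lambda$, with a high-frequency slope determined by
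$I(K_G)\approx0.625$.

These formulas are heuristic. Their geometric ingredient is that the
layer ends at $|y|\approx\lambda/K_G$ and that its chaotic part has
relative area $\sigma(K_G)$. Their dynamical ingredient is an
\emph{averaging rule}: the exponent of an orbit is the average of the
exponents of the local standard maps. This rule interchanges two
limits. The exponent is defined in infinite time, but $f_K$ follows an
orbit of $S$ for only about $\ln\lambda$ steps, and growth gained in
that time may be cancelled later. Such cancellations make Lyapunov
exponents discontinuous in the $C^1$ topology~\cite{B02}.

For the standard map itself, cancellations have been controlled only
recently. OpenAI~\cite{O26} proved that $h(K)>0$ for all large $K$, and
Slijep\v{c}evi\'c~\cite{Sl26} proved that $h(K)=\ln K+O(1)$. Both
arguments need growth at nearly the maximal rate, whereas most of the
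layer has $K$ of order one. The earlier result of Blumenthal, Xue and
Young~\cite{BXY} needs large $K$ and also noise renewed at every step.
We know of no previous proof of the averaging rule for a chaotic layer.

In this paper we prove the rule for typical perturbations of $S$
(Theorem~\ref{T1}) and deduce the existence and the value of the
limiting mean exponent (Theorem~\ref{T2}). The perturbation is drawn
once. The system therefore remains a deterministic area-preserving
map, in which invariant curves still confine the motion. For $S$
itself we obtain the upper bound, and the full rule on times of order
$\ln\lambda$. We do not prove the infinite-time lower bound for $S$
itself, nor the geometric ingredient.

Several ideas are borrowed. We measure the loss of growth by doubling
the time, as in~\cite{O26,Sl26}, and we use a version of the avalanche
principle~\cite{GS}. Removing cancellations by averaging over a
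parameter goes back to Wegner~\cite{W81}; see also~\cite{BXY}.
Perturbing along an orbit with close returns is a theme of Kaloshin and
Hunt~\cite{KH}. We treat the returns by combining the coding of Ziv and
Lempel~\cite{ZL} with Yomdin's reparametrization~\cite{Y87}. All these
steps are proved below in the form needed.

\section{The Lyapunov exponents and their local values}

Let $1/\eps$ be a large integer, put $s=\ln(1/\eps)$, and assume
throughout that $\lambda\ge1/\eps$. A smooth function $G$ on the
cylinder with $\|G\|_{C^2}\le\eps$ generates an exact area-preserving
diffeomorphism $g(x,y)=(X,Y)$ by
\begin{equation}\label{g}
y=Y+G_x(p),\qquad X=x+G_y(p),\qquad p=(x,Y).
\end{equation}
The change of variables between $z=(x,y)$ and $p$ is $2$-Lipschitz in
both directions. We study
\[
F=S\circ g .
\]
This map is invertible modulo null sets, preserves area, and changes
$y$ by at most $2$. We write $z_t=(x_t,y_t)=F^tz$, and $p_t$ for the
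point $p$ associated with $z_t$.

The word ``typical'' refers to the following law of $G$. Fix an integer
$\rho\ge10$ and put
\[
r_l=\rho+l^4,\qquad \delta_0=\eps,\qquad
\delta_{l+1}=\delta_l^{4r_l}\qquad(l\ge0).
\]
The \emph{nodes of level $l$} form the grid with step $\delta_l$ in $y$
and step $2\pi/\lceil2\pi/\delta_l\rceil$ in $x$. Every point is at
distance less than $\delta_l$ from one of them. Let $\theta$ be a
smooth function on the plane, equal to $1$ on the unit disc, supported
in the disc of radius $2$, and satisfying
$\|D^i\theta\|\le C^{i+1}(i!)^2$. Set $G=\sum_lG_l$, where
\begin{equation}\label{G}
G_l(p)=\delta_l^{r_l}\sum_{q}\theta(a)
\bigl(\xi_1a_1+\xi_2a_2+\xi_3a_1^2+\xi_4a_2^2\bigr),\qquad
a=\frac{p-q}{\delta_l}.
\end{equation}
The sum is over the nodes $q$ of level $l$. Each node has its own four
coefficients $\xi_i$, and all coefficients are independent and uniform
on $[-1,1]$. Expectation is denoted by $\E$. For every realization,
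\begin{equation}\label{DG}
\|D^iG_l\|\le C^{i+1}(i!)^2\delta_l^{r_l-i}.
\end{equation}
Thus $G$ is $C^\infty$, and $\|G\|_{C^i}=O(\eps^{\rho-i})$ for
$i\le\rho$. Given $i$ and $N$, the choice
$\eps=1/\lfloor\lambda\rfloor$ with large $\rho$ makes $g$ differ from
the identity by $O(\lambda^{-N})$ in $C^i$.

Fix $b>0$. Let $\Sigma=\{|y|\le b\lambda\}$ and
$d\nu=dx\,dy/\lambda$, and let $\Lambda_*$ be the set of points whose
whole orbit lies in $\Sigma$. Unless stated otherwise, constants $C$
depend only on $b$, $\rho$ and $\theta$. For $t\le t'$ put
\[
T_{t,t'}=DF^{t'-t}(z_t),\qquad \gamma(t,t')=\ln\|T_{t,t'}\|,\qquad
\gamma_n=\gamma(0,n).
\]
Norms are Euclidean. Since $\det T_{t,t'}=1$, we have $\gamma\ge0$ and
$\|T_{t,t'}^{-1}\|=\|T_{t,t'}\|$. From~\eqref{S},
$\|DF(z)\|\le C(1+\lambda/|y_1|)$, and hence
\begin{equation}\label{L2}
\int_{|y|\le3b\lambda}\ln^2\|DF\|\,d\nu\le C .
\end{equation}
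By the subadditive ergodic theorem, the maximum Lyapunov exponent
$\chi=\lim\gamma_n/n$ exists almost everywhere on $\Lambda_*$ and in
$L^1$.

The local exponent, computed with $m$ steps of the standard map, is
\[
\varphi_m(x,y)=\psi_m\bigl(x,P(y),K(y)\bigr),\qquad
\psi_m(x,P,K)=\frac1m\ln\|Df_K^m(x,P)\| .
\]
It satisfies $0\le\varphi_m\le\ln(C(1+\lambda/|y|))$. Let
$\bar\varphi_m$ be its time average along the orbits of $F$.

\begin{theorem}\label{T1}
{\rm(a)} With the supremum taken over $\lambda\ge1/\eps$, all $c$, and
all $G$ with $\|G\|_{C^2}\le\eps$, including $G=0$,
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup
\int_{\Lambda_*}\max(\chi-\bar\varphi_m,0)\,d\nu=0 .
\]
{\rm(b)} For the random function~\eqref{G},
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup_{\lambda\ge1/\eps,\ c}\
\E\int_{\Lambda_*}|\chi-\bar\varphi_m|\,d\nu=0 .
\]
\end{theorem}

The proof occupies the next two sections. The first reaches any fixed
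multiple of the time $s$, for every perturbation. The second shows that
a typical perturbation loses little growth afterwards.

\section{The Lyapunov exponents on logarithmic times}

Let $\Psi(x,P,\eta)$ be a Lipschitz function on
$\T^2\times\{\kappa\le|\eta|\le b'\}$, with $0<\kappa<b'$ fixed. During
one period of $P(y)$, the quantity $\eta=y/\lambda$ changes by
$O(1/\lambda)$, and $dP/dy$ is constant up to a factor
$1+O(1/\lambda)$. Summing over the periods gives, uniformly in $c$,
\begin{equation}\label{equi}
\int\Psi\bigl(x,P(y),y/\lambda\bigr)\,d\nu
=\frac1{2\pi}\int\Psi\,dx\,dP\,d\eta
+O\bigl(\|\Psi\|_{\rm Lip}/\lambda\bigr).
\end{equation}

\begin{proposition}\label{P1}
Fix $A$, and let $n=n(\eps)\to\infty$ with $n\le As$. With the same
supremum as in Theorem~\ref{T1}{\rm(a)},
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\ \sup
\int_\Sigma\Bigl|\frac{\gamma_n}{n}-\varphi_m\Bigr|\,d\nu=0 .
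\]
\end{proposition}

\begin{proof}
By subadditivity, \eqref{L2} and the Cauchy--Schwarz inequality, the
region $|y|<\kappa\lambda$ contributes at most $C\sqrt\kappa$. We may
therefore fix $\kappa>0$ and discard this region. Constants in this
proof depend also on $\kappa$ and $A$.

Let $z$ lie in $\mathcal A=\{\kappa\lambda/2\le|y|\le2b\lambda\}$ and
put $K=K(y)$. For $t\le2As$ we have $K(y_t)=K+O(\eps s)$. In the
variables $(x,P)$, each of these steps of $F$ differs from a step of
$f_K$ by $O(\eps s)$, together with its derivative. So for some
constant $B_0$, the orbits and the derivative products of the two maps
differ by at most $\eps sB_0^t$ up to time $t$. We also take $B_0$ so
large that $\psi_t$ and $\psi_t\circ f_K^t$ have Lipschitz norms at
most $B_0^t$ in this range of $K$.

Fix an integer $R\ge4A\ln B_0$ and put $u=\lfloor n/R\rfloor$. Then
$u\to\infty$ and $B_0^{2u}\le\eps^{-1/2}$. All the matrices have norm at
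least $1$, and the change from $y$ to $P$ has bounded distortion.
Hence, up to errors $O(1)$ on $\mathcal A$,
\[
\gamma(0,u)=u\psi_u,\qquad \gamma(u,2u)=u\psi_u\circ f_K^u,\qquad
\gamma(0,2u)=2u\psi_{2u}.
\]
The three functions $\psi_u$, $\psi_u\circ f_K^u$, $\psi_{2u}$ converge
to $\chi_K$ in $L^1(dx\,dP\,d\eta)$, by the subadditive ergodic theorem
and dominated convergence. We apply~\eqref{equi} to the absolute values
of their differences, and to $|\psi_u-\psi_m|$. This shows that
\begin{equation}\label{blocks}
\frac{\gamma(u,2u)-\gamma_u}{u}\to0,\qquad
\frac{\gamma(0,2u)-2\gamma_u}{u}\to0\qquad\text{in }L^1(\mathcal A,\nu),
\end{equation}
and that the upper limit of
$\int_{\mathcal A}|\gamma_u/u-\varphi_m|\,d\nu$ tends to zero as
$m\to\infty$.

It remains to show that $\gamma_{Ru}-R\gamma_u=o(u)$ in measure on
$\{\kappa\lambda\le|y|\le b\lambda\}$. This suffices because
$\gamma_n/n$ is bounded there and $\gamma_n=\gamma_{Ru}+O(1)$. Write
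$d(i,i')=\gamma(iu,i'u)$. By~\eqref{blocks} and invariance of area,
there is a number $\Delta=o(u)$, $\Delta\ge1$, such that outside a set
of measure $o(1)$
\[
|d(i,i+1)-\gamma_u|\le\Delta,\qquad
|d(i,i+2)-2\gamma_u|\le\Delta\qquad(0\le i<R).
\]
If $\gamma_u\le C\Delta$, the claim follows from subadditivity.
Otherwise we use the inequality, valid in $SL(2,\mathbb R)$,
\begin{equation}\label{four}
\|VU\|\,\|WV\|\le\|V\|\,\|WVU\|+4\|U\|\,\|W\| .
\end{equation}
To check it, absorb rotations so that
$V={\rm diag}(\beta,1/\beta)$ with $\beta\ge1$. Let $\mathbf u$ be the
first row of $U$ and $\mathbf w$ the first column of $W$. Multiply the
bounds $\|VU\|\le\beta|\mathbf u|+\|U\|/\beta$ and
$\|WV\|\le\beta|\mathbf w|+\|W\|/\beta$, and use
$\beta|\mathbf u||\mathbf w|\le\|WVU\|+\|U\|\|W\|/\beta$.

Suppose that $d(0,i')=i'\gamma_u+O(\Delta)$ for $i'\le i$.
By~\eqref{four},
\[
e^{d(0,i)+d(i-1,i+1)}\le e^{d(i-1,i)+d(0,i+1)}+4e^{d(0,i-1)+d(i,i+1)} .
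\]
The left side is $e^{(i+2)\gamma_u+O(\Delta)}$ and the last term is
$e^{i\gamma_u+O(\Delta)}$. If $C$ is large in terms of $R$, the last
term is at most half the left side. So
$d(0,i+1)\ge(i+1)\gamma_u-O(\Delta)$. The reverse bound follows from
subadditivity, and induction up to $i=R$ completes the proof.
\end{proof}

\section{The Lyapunov exponents on long times}

In this section $G$ is given by~\eqref{G}.

\begin{proposition}\label{P2}
There are constants $A_0$, $\eps_0$ and $C$ such that, for
$\eps\le\eps_0$, $\lambda\ge1/\eps$, all $c$, and every integer $n=As$
with $A\ge A_0$,
\[
0\le\E\int_{\Lambda_*}\Bigl(\frac{\gamma_n}{n}-\chi\Bigr)d\nu
\le\frac{C}{\ln A}.
\]
\end{proposition}

The growth lost at time $t$ in the window $[0,2n]$ is
\[
D(t)=\gamma(0,t)+\gamma(t,2n)-\gamma(0,2n)\ge0 .
\]
We shall bound $D(n)$. If the orbit visits a small disc only at time
$t$, the coefficients belonging to that disc make a large $D(t)$
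unlikely. Returns to the disc spoil this argument. We show, however,
that a very close return almost always comes with many other returns,
and that a stretch of orbit made of frequently revisited points has
little growth.

We first choose the scales. Write $\delta_l=e^{-s\tau_l}$. Then
$\tau_{l+1}=4r_l\tau_l$, so $\ln\tau_l\sim4l\ln l$. Define $J$ by
$\tau_{J+1}\le\sqrt A<\tau_{J+2}$, and put
\begin{gather*}
j=\lfloor J/2\rfloor,\qquad \delta=\delta_j,\qquad k=2^{J-j},\qquad
r=r_j-4,\\
B=A^5,\qquad u=\Bigl\lfloor\frac{\ln(1/\delta)}{10\ln B}\Bigr\rfloor,
\qquad\Theta=\ln(1/\delta_{J+1}).
\end{gather*}
As $A\to\infty$ we have $J\sim\ln A/(8\ln\ln A)$. Hence $\tau_{j-1}$ and
$\tau_j$ are both $A^{1/4+o(1)}$, and $r=(\ln A)^{4-o(1)}$. For large
$A$, uniformly in $s\ge1$, the number $1/\delta_{j-1}$ exceeds any
fixed power of $A$, and
\begin{equation}\label{scales}
\begin{gathered}
k\ge\ln^4A,\qquad sA^{1/5}\le u\le n,\qquad B^u\le\delta^{-1/10},\\
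n\le\delta^{-1/20},\qquad\Theta\le n/\sqrt A .
\end{gathered}
\end{equation}

Two times $t\ne t'$ are \emph{$l$-close} if $|p_t-p_{t'}|\le4\delta_l$.
A time $t\in[0,2n)$ is \emph{isolated} if it is not $J$-close to any
other time in $[0,2n)$. A pair $t<t'$ is an \emph{$l$-jump} if it is
$(l+1)$-close and $|p_i-p_t|>3\delta_l$ for all $t<i<t'$.

The next two proofs use the same observation. Let $F^0$ be the map
obtained by deleting the term of one node $q$ of level $l$ from $G$.
Suppose that $|p_t-q|<\delta_l$ and $|p_i-p_t|>3\delta_l$. Then $p_i$
lies outside the support of the deleted term, so $F=F^0$ near $z_i$.

\begin{lemma}\label{wegner}
For $0\le t<2n$,
\[
\E\,\nu\{z\in\Lambda_*:\ t\text{ is isolated and }D(t)>\Theta\}
\le C\delta_{J+1}^{1/4}.
\]
\end{lemma}

\begin{proof}
Write $T_{0,2n}=V\,Dg(z_t)\,U$, where $U=T_{0,t}$ and
$V=T_{t+1,2n}\,DS(gz_t)$. Let $e$ be the unit output direction of
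largest expansion of $U$, and $e'$ the unit input direction of largest
expansion of $V$. Then
\[
\|T_{0,2n}\|\ge\|U\|\,\|V\|\,|\langle e',Dg\,e\rangle|,\qquad
\|T_{t,2n}\|\le2\|V\| .
\]
So $D(t)>\Theta$ implies $|\langle e',Dg\,e\rangle|<2\delta_{J+1}$.

Use $p=p_t$ as the integration variable; the Jacobian is at most $2$.
Fix $p$, let $q$ be the nearest node of level $J$, and condition on all
coefficients except the four at $q$. With $a$ as in~\eqref{G}, put
$\zeta_1=\xi_1+2a_1\xi_3$ and $\zeta_2=\xi_2+2a_2\xi_4$. The vector
$(\zeta_1,\zeta_2,\xi_3,\xi_4)$ has bounded density and bounded support.

Now fix $\zeta_1,\zeta_2$. This fixes $\nabla G(p)$, and hence both
$z_t$ and $gz_t$. If $t$ is isolated, $U$ and $V$ can be computed from
these two points by iterating $F^0$. We may therefore regard $e$ and
$e'$ as independent of $\xi_3,\xi_4$.

Put $\alpha=1+G_{xy}(p)$, $\beta_1=G_{xx}(p)$ and $\beta_2=G_{yy}(p)$.
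Differentiation of~\eqref{g} gives
\[
\langle e',Dg\,e\rangle
=\alpha e_1e_1'+\alpha^{-1}(e_2'+\beta_2e_1')(e_2-\beta_1e_1).
\]
Here $\alpha\in[1/2,2]$ does not depend on $\xi_3,\xi_4$. As a polynomial
in $\beta_1,\beta_2$, this expression has a coefficient of modulus at
least $1/C$, because $(e_ie'_{i'})$ is a unit vector in $\mathbb R^4$.
Up to bounded fixed shifts, $\beta_1$ and $\beta_2$ equal
$2\delta_J^{r_J-2}\xi_3$ and $2\delta_J^{r_J-2}\xi_4$. We obtain a
polynomial that is affine in each of $\xi_3,\xi_4$ and has a coefficient
of modulus at least $M=\delta_J^{2r_J}/C=\delta_{J+1}^{1/2}/C$.

An affine function with a coefficient of modulus at least $M$ has
modulus at most $w$ on a subset of $[-1,1]$ of length at most $4w/M$.
Apply this in $\xi_4$ with threshold $\sqrt{wM}$, and then in $\xi_3$.
It follows that our polynomial has modulus at most $w$ on an area at
most $C\sqrt{w/M}$. Take $w=2\delta_{J+1}$ and integrate over the fixed
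variables.
\end{proof}

\begin{lemma}\label{jump}
For $t<t'$ and every $l$,
\[
\E\,\nu\{z\in\Lambda_*:\ (t,t')\text{ is an $l$-jump}\}
\le C\delta_{l+1}^{3/2}.
\]
\end{lemma}

\begin{proof}
Use $gz_t=(X,Y)$ as the integration variable and fix it. There is a
node $q$ of level $l$ with $|p_t-q|<\delta_l$. It lies within distance
$1$ of $(X,Y)$, which leaves $C\delta_l^{-2}$ possibilities. Fix $q$ and
condition on all coefficients except $\xi_1,\xi_2$ at $q$.

In the event of a jump, $z_{t'}=(F^0)^{t'-t-1}S(X,Y)$. This point does
not depend on $\xi_1,\xi_2$, and $z_t=(x,y)$ lies within
$8\delta_{l+1}$ of it. Let $G^1$ be $G$ with these two coefficients set
to zero. By~\eqref{g},
\[
\delta_l^{r_l-1}(\xi_1,\xi_2)=(y-Y,\,X-x)-\nabla G^1(x,Y).
\]
The right side is a $2$-Lipschitz function of $(x,y)$. So
$(\xi_1,\xi_2)$ lies in a fixed disc of radius
$16\delta_{l+1}\delta_l^{1-r_l}$. Summing over $q$ gives the bound
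$C\delta_{l+1}^2\delta_l^{-2r_l}=C\delta_{l+1}^{3/2}$.
\end{proof}

Call a time $t\ge0$ \emph{new} if $|z_t-z_i|>16\delta$ for all
$0\le i<t$. For $1\le\ell\le n$, let $\Omega_\ell$ be the set of
$z\in\Sigma$ such that $|y_t|\ge\lambda A^{-4}$ for $1\le t\le\ell$ and
at most $2n/k$ times in $[0,\ell)$ are new.

\begin{lemma}\label{few}
For large $A$ and every realization of $G$,
\[
\int_{\Omega_\ell}\|DF^\ell\|\,d\nu\le\exp(n/\ln^2A).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: derivative bounds.} Call $z$ \emph{tame} if it lies
within $\delta^{1/10}$ of a point whose image has
$|y|\ge\lambda A^{-4}$. We claim that at a tame point $F$ has a
\emph{model}. By this we mean a holomorphic map on the complex ball of
radius $\delta^{1/10}$ about $z$, with derivative of norm at most $B$
and with the same $r$-jet at $z$ as $F$.

Apply~\eqref{DG} separately to the levels $l\ge j$ and $l<j$. This gives
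\[
\|D^iG\|\le C^i(i!)^2\eps^3\delta_{j-1}^{2-i}\qquad(2\le i\le r+1).
\]
We have $(i!)^2/(i-2)!\le2i^2(r+1)^{i-2}$ in this range. Therefore the
Taylor polynomial of $G$ at $p$ of degree $r+1$ has Hessian $O(\eps^3)$
on the complex ball of radius $\delta_{j-1}^2$. Solve~\eqref{g} by
contraction, with this polynomial in place of $G$. The solution has the
$r$-jet of $g$, and its derivative has norm at most $2$ on the ball of
radius $\delta^{1/10}\le\delta_{j-1}^4$. On the image of this ball, $S$
is holomorphic with derivative $O(A^4)$. This proves the claim. In
particular, $\|DF\|\le B$ at tame points.

\emph{Step 2: counting itineraries.} Put $d=\delta^{1/2}$ and fix a grid
on the cylinder with steps between $d/2$ and $d$. For
$z\in\Omega_\ell$ we choose grid points $w_0,\dots,w_\ell$ as follows.
Let $w_0$ be nearest to $z_0$, and suppose that $w_0,\dots,w_t$ have been
chosen.

If $t$ is new, let $w_{t+1}$ be nearest to $z_{t+1}$. Otherwise choose
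$i<t$ with $|z_t-z_i|\le16\delta$, and put successively
\[
w_{t+v}=w_{i+v}\qquad(1\le v\le\min(u,\ell-t)).
\]
In the second case Step~1 gives
$|z_{t+v}-z_{i+v}|\le16\delta B^u\le16\delta^{9/10}$. By induction,
\[
|z_t-w_t|\le d+16t\delta^{9/10}\le2d\qquad(0\le t\le\ell).
\]

There are at most $2n/k$ moves of the first kind. Given $w_t$, each has
at most $CB^2$ outcomes, by Step~1. There are at most $n/u+1$ moves of
the second kind, each with at most $n$ outcomes. Counting also the
order of the moves, we find at most $\exp(E_1)$ sequences with a given
$w_0$, where, by~\eqref{scales},
\[
E_1\le C\Bigl(\frac nk\ln A+\frac nu\ln n\Bigr)=o(n/\ln^2A).
\]

\emph{Step 3: growth along one itinerary.} Fix a sequence $(w_t)$ and
let $\mathcal B$ be the set of $z\in\Omega_\ell$ with $|z_t-w_t|\le2d$
for all $t\le\ell$. Call a curve $\Gamma$, defined on $[-1,1]$,
\emph{regular} if $|\Gamma^{(i)}|\le2d$ for $1\le i\le r$. Subintervals
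will always be reparametrized affinely by $[-1,1]$.

Let $\Gamma$ be regular and meet $F^t\mathcal B$, and let
$u'\le\min(u,\ell-t)$. We claim that the parameters with values in
$F^t\mathcal B$ are covered, up to finitely many points, by at most
$9r^4B^{u/r}$ intervals on each of which $F^{u'}\circ\Gamma$ is regular.

Since $4dB^u\le\delta^{1/10}$, the curves $F^v\circ\Gamma$ with
$0\le v<u'$ consist of tame points. At any point of $\Gamma$, composing
the models gives a holomorphic map with the $r$-jet of $F^{u'}$. It is
defined on a ball of radius $\delta^{1/5}$, and its derivative has norm
at most $B^u$. The Taylor polynomial of $\Gamma$ of degree $r$ maps the
complex unit disc about the same parameter into a ball of radius $4d$.
Cauchy's estimate now gives
\[
|(F^{u'}\circ\Gamma)^{(r)}|\le4d\,r!\,B^u .
\]

Divide $[-1,1]$ into at most $3rB^{u/r}$ equal intervals so that this
derivative becomes at most $d$. On each interval the curve is a
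polynomial $\Pi$ of degree less than $r$, plus a remainder whose
derivatives of orders $0,\dots,r$ are at most $d$. The parameters to be
covered satisfy $|\Pi-w_{t+u'}|\le3d$, and this condition defines at
most $r$ intervals. On each of these, Markov's inequality gives
$|\Pi^{(i)}|\le3d\,r^{2i}$. A last division into $3r^2$ equal parts makes
the curve regular. This proves the claim.

Start from a horizontal or vertical segment across the square of side
$4d$ centred at $w_0$, and apply the claim at most $2n/u$ times. The
image under $F^\ell$ of the part of the segment in $\mathcal B$ has
length at most $4d\exp(E_2)$, where
\[
E_2=\frac{2n}{u}\ln(9r^4)+\frac{2n}{r}\ln B=o(n/\ln^2A).
\]
Integration over both families of segments gives
$\int_{\mathcal B}\|DF^\ell\|\,dx\,dy\le Cd^2\exp(E_2)$. There are at
most $C\lambda/d^2$ choices of $w_0$. The integral in the lemma is
therefore at most $C\exp(E_1+E_2)$.
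\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Outside a set of expected measure at most $C/A$, the points of
$\Lambda_*$ have the following four properties.
\begin{enumerate}
\item $|y_t|\ge\lambda A^{-4}$ for $0\le t\le2n$.
\item There is no $l$-jump in $[0,2n)$ with $j\le l<J$.
\item $D(t)\le\Theta$ at every isolated time $t$.
\item For every $\ell\le n$, if $z_n\in\Omega_\ell$ then
$\gamma(n,n+\ell)\le2n/\ln^2A$.
\end{enumerate}
Indeed, the first property fails on a set of measure at most
$CnA^{-4}$, by invariance of area. This measure is also at most
$C(A^{-4}+n/\lambda)$, since $y$ moves by at most $2$ per step. The
first bound is $O(1/A)$ if $s\le A^2$. The second is $O(1/A)$ if
$s>A^2$, because $n/\lambda\le Ase^{-s}$. By Lemmas~\ref{wegner}
and~\ref{jump} and by~\eqref{scales}, the second and third properties
fail on an expected measure at most $C\delta$. By Lemma~\ref{few} and
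Chebyshev's inequality, the fourth fails on a measure at most
$n\exp(-n/\ln^2A)\le1/A$.

Take a point with all four properties. If two times are $(l+1)$-close,
with $j\le l<J$, property~2 provides a time between them that is
$l$-close to both. Start from a $J$-close pair and repeat this in every
gap, down to level $j$. We obtain $2^{J-j}+1$ distinct times. Their
points $p_i$ lie within $4\delta_J+3\sum_{l\ge j}\delta_l\le4\delta$ of
either point of the original pair. Consequently,
\begin{equation}\label{mult}
t\text{ is not isolated}\quad\Longrightarrow\quad
\#\{0\le i<2n:\ |p_i-p_t|\le4\delta\}\ge k .
\end{equation}

Suppose that $D(n)>\Theta$. Since $D(2n)=0$, there is a first time
$n+\ell\le2n$ after $n$ with $D(n+\ell)\le\Theta$. By property~3, no time
in $[n,n+\ell)$ is isolated. For the times in this interval that are
new for the orbit starting at $z_n$, the discs of radius $4\delta$ about
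$p_t$ are disjoint. By~\eqref{mult} there are at most $2n/k$ such times,
so $z_n\in\Omega_\ell$. The triangle inequality for $\gamma$ and
property~4 give
\[
D(n)\le D(n+\ell)+2\gamma(n,n+\ell)\le\Theta+\frac{4n}{\ln^2A}.
\]
The final bound holds trivially if $D(n)\le\Theta$.

By~\eqref{L2}, the norm of $D(n)$ in $L^2(\Lambda_*,\nu)$ is at most
$Cn$. The exceptional set thus contributes at most $Cn/\sqrt A$ to the
expected integral of $D(n)$. Using invariance of $\Lambda_*$, we get
\[
0\le\E\int_{\Lambda_*}
\Bigl(\frac{\gamma_n}{n}-\frac{\gamma_{2n}}{2n}\Bigr)d\nu
=\frac1{2n}\,\E\int_{\Lambda_*}D(n)\,d\nu\le\frac{C}{\ln^2A}.
\]
Apply this to $n,2n,4n,\dots$ and sum. The proposition follows because
$\sum_{i\ge0}\ln^{-2}(2^iA)\le C/\ln A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $n=\lceil As\rceil$, and let $\chi^{(n)}$ be the time average of
$\gamma_n/n$. By subadditivity, $\chi\le\chi^{(n)}$ almost everywhere on
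$\Lambda_*$. Time averaging is a contraction in $L^1$, so
\[
\int_{\Lambda_*}|\chi^{(n)}-\bar\varphi_m|\,d\nu
\le\int_\Sigma|\gamma_n/n-\varphi_m|\,d\nu .
\]
Proposition~\ref{P1} now gives (a). By Proposition~\ref{P2},
$\E\int_{\Lambda_*}|\chi^{(n)}-\chi|\,d\nu\le C/\ln A$. Since $A$ is
arbitrary, (b) follows.
\end{proof}

\section{Estimation of Chirikov's constant}

For an invariant set $\Lambda\subset\Sigma$ of positive area, let
$L(\Lambda)$ be the mean of $\chi$ over $\Lambda$. We have
\begin{equation}\label{rule}
\Bigl|\int_\Lambda(\chi-\varphi_m)\,d\nu\Bigr|
\le\int_{\Lambda_*}|\chi-\bar\varphi_m|\,d\nu ,
\end{equation}
and the right side does not depend on $\Lambda$. Theorem~\ref{T1}(b)
therefore applies simultaneously to all ergodic components of area
comparable to $\lambda$, whatever their shapes. The exponent of each is
asymptotically the average of the local exponents over it. This is the
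rule postulated in~\cite{S04}.

By a \emph{layer with border $K_*$} we mean a family of invariant sets
$\cL=\cL(\lambda,c,G)\subset\Sigma$ whose symmetric difference with the
strip $|y|\le\lambda/K_*$ has area $o(\lambda)$, uniformly in $c$ and in
the perturbations considered. Here $b>1/K_*$. The picture in~\cite{S04}
is that the main layer has border $K_G$.

Such layers exist for every sufficiently small $K_*$, when $G=0$ or $G$
is given by~\eqref{G} with $\eps$ small in terms of $K_*$. To see this,
take annuli of width $2\pi$ in $P$ around $y=\pm\lambda/K_*$. On them $F$
is exact, so it has the intersection property. It differs from
$(x,P)\mapsto(x+P,P)$ by $O(K_*+\eps K_*^{-5})$ in $C^5$. Moser's twist
theorem states that a map with the intersection property that is
sufficiently $C^5$-close to this twist has an invariant circle winding
around the annulus~\cite{M62,R70}. The region between the two circles
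is a layer.

\begin{theorem}\label{T2}
We have $0<I(K_*)<\infty$ and $\sigma(K_*)>0$. Let $\cL$ be a layer with
border $K_*$, and let $\cL_+=\{z\in\cL:\chi(z)>0\}$ be its chaotic part.
The following hold as $\lambda\to\infty$, uniformly in $c$.
\begin{enumerate}
\item[\rm(i)] For the separatrix map, and for all perturbations with
$\|G\|_{C^2}\le1/\lambda$,
\[
\limsup L(\cL)\le I(K_*).
\]
\item[\rm(ii)] For the random perturbation with
$\eps=1/\lfloor\lambda\rfloor$,
\[
L(\cL)\to I(K_*)\qquad\text{in probability}.
\]
For every $\eta>0$, with probability tending to one, $\cL_+$ occupies at
least the fraction $\sigma(K_*)-\eta$ of $\cL$, and
\[
I(K_*)-\eta\le L(\cL_+)\le\frac{I(K_*)}{\sigma(K_*)}+\eta .
\]
\item[\rm(iii)] For the random perturbation with a fixed small $\eps$,
drawn once for all $\lambda$ and $c$, the quantity $L(\cL)$ converges in
probability to a constant $I^\eps(K_*)$ that depends on neither $c$ nor
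$G$. If the layers exist for all small $\eps$, then
$I^\eps(K_*)\to I(K_*)$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound $h(K)\le\ln(C(1+K))$ makes $I$ finite. Both integrals
in~\eqref{I} are positive, because $h(K)>0$ for all sufficiently large
$K$~\cite{O26,Sl26}. This is our only use of the theorems of those
papers.

The functions $\varphi_m$, and $\gamma_n/n$ for $n\le b\lambda$, are
uniformly bounded in $L^2(\Sigma,\nu)$. When averaging them, we may thus
replace $\cL$ by the strip $|y|\le\lambda/K_*$ at a cost $o(1)$. We may
also discard $|y|<\kappa\lambda$ at a cost $O(\sqrt\kappa)$.
By~\eqref{equi} and the substitution $K=\lambda/y$, the mean of
$\varphi_m$ over $\cL$ tends to
\[
K_*\int_{K_*}^\infty\Bigl(\frac1{4\pi^2}\int_{\T^2}\psi_m\,dx\,dP\Bigr)
\frac{dK}{K^2}.
\]
As $m\to\infty$ this tends to $I(K_*)$. Theorem~\ref{T1} now gives (i)
and the first assertion of (ii).

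The set $Z=\cL\setminus\cL_+$ is invariant, and $\chi=0$ on it.
By~\eqref{rule}, for any $\eta'>0$,
\[
\nu\bigl(Z\cap\{\varphi_m>\eta'\}\bigr)
\le\frac1{\eta'}\int_{\Lambda_*}|\chi-\bar\varphi_m|\,d\nu .
\]
On the other hand, apply~\eqref{equi} to Lipschitz functions of
$\psi_m$, and then Fatou's lemma. Letting first $\lambda\to\infty$, then
$m\to\infty$, then $\eta'\to0$, we see that the lower limit of the
fraction of $\cL$ on which $\varphi_m>\eta'$ is at least $\sigma(K_*)$.
This proves the area bound in (ii). The bounds on $L(\cL_+)$ follow from
$L(\cL_+)\nu(\cL_+)=L(\cL)\nu(\cL)$.

For (iii), fix $n$ and let $W_n$ be the mean of $\gamma_n/n$ over the
strip. We first show that $W_n$ converges in mean to a constant. Discard
$|y|<\kappa\lambda$. For an orbit starting at height $y$, replace the
twist $c-\lambda\ln|\tilde y|$ by $P(y)-K(y)(\tilde y-y)$. This changes
$\gamma_n$ by $O(1/\lambda)$, with a constant depending on $n$ and
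$\kappa$.

The resulting bounded function depends on $G$ only within height $2n+2$
of $y$. Restrictions of $G$ to regions at distance greater than $1$ are
independent, so the variance of the strip average tends to zero. Since
every $1/\delta_l$ is an integer, the law of $G$ is invariant under
integer shifts in $y$. The expectation of our function is therefore a
fixed continuous function of
\[
\bigl(x,\ y\bmod1,\ P(y)\bmod2\pi,\ y/\lambda\bigr).
\]
These four variables become equidistributed, uniformly in $c$. Indeed,
$|P''(y)|\ge1/(b^2\lambda)$. So for integers $(i_1,i_2)\ne(0,0)$, the
integral of $\exp\bigl({\rm i}(2\pi i_1y+i_2P(y))\bigr)$ over any
subinterval is $O(\sqrt\lambda)$, by van der Corput's lemma if
$i_2\ne0$ and directly otherwise. Letting $\kappa\to0$, we conclude that
$W_n$ converges in mean to a constant $I_n^\eps$.

Since $\chi^{(n)}\ge\chi$, Proposition~\ref{P2} holds with any invariant
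subset in place of $\Lambda_*$. Hence, for $n\ge A_0s$,
\[
\limsup_{\lambda\to\infty}\ \sup_c\ \E\,|L(\cL)-I_n^\eps|
\le\frac{C}{\ln(n/s)},
\]
where $C$ depends also on $K_*$. Thus $(I_n^\eps)_n$ is a Cauchy
sequence, and $L(\cL)$ converges to its limit $I^\eps(K_*)$. The last
assertion follows from Theorem~\ref{T1}(b) and the limit of the means
of $\varphi_m$ found above.
\end{proof}

By (ii), the dynamical entropy of the layer in the sense
of~\cite{S04,S25} obeys the linear law
\[
\int_{\cL}\chi\,dx\,dy
=\Bigl(4\pi\int_{K_*}^\infty h(K)\frac{dK}{K^2}+o(1)\Bigr)\lambda
\]
in probability. By (i) and (ii) together, $I(K_*)$ is asymptotically
the least upper bound of the mean exponent among maps close to $S$, and
typical maps attain it.

The exponent on the chaotic part converges to $I/\sigma$ exactly when
the relative area of that part converges to $\sigma$. Only the upper
bound for this area is missing. On logarithmic times no such gap
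arises, even for the unperturbed map. If $n\to\infty$ and
$n\le A\ln\lambda$, Proposition~\ref{P1} and~\eqref{equi} show that the
distribution of $\gamma_n/n$ over the strip converges to that of
$\chi_K$, with $K$ weighted by $K_*\,dK/K^2$. The mean of $\gamma_n/n$
over $\{\gamma_n/n>\eta\}$ therefore tends to $I/\sigma$ as
$\lambda\to\infty$ and then $\eta\to0$, avoiding the countably many
atoms of the limit law.

For $K_*=K_G$, the computations of~\cite{S04,S25} put the two bounds in
(ii) near $0.625$ and $0.80$. Those computations use only the main
chaotic domain of the standard map, whereas $h$ and $\mu$ here include
all its chaotic components. We do not certify the digits.

\section{Conclusions}

The averaging rule behind Chirikov's constant holds in infinite time
for typical autonomous perturbations of the separatrix map, including
perturbations as small as any prescribed negative power of $\lambda$.
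It covers the whole range of the local parameter $K$ and all invariant
sets. As a result, the mean exponent over a layer has the finite
positive limit $I(K_*)$, independent of the forcing amplitude, and the
entropy is asymptotically linear in $\lambda$. The ratio $I/\sigma$ is
an asymptotic upper bound for the mean exponent of the chaotic part.

Three questions remain open: the infinite-time lower bound for the
unperturbed map, the position of the border of the main layer, and the
exact asymptotic area of its chaotic part.

\end{document}
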